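# A Non-Linear Transformation from the Gas of Branes to $AdS_5\times S^5$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Berkooz modeled large $N$ ${\cal N}=4$ SYM by a gas of 3-branes coupled to a contraction of IIB supergravity, and mapped linearized fields of that theory to $AdS_5\times S^5$ by a conformally covariant transformation. We extend the transformation to fields of arbitrary strength in the chiral sector of Euclidean IIB supergravity, which contains the axion-dilaton and all five Kaluza-Klein towers of the complex 2-form. This gives exact solutions for arbitrary position-dependent sources. For the two lightest towers we sum the kernel over all levels and obtain its conformal anomaly to all orders in derivatives. We also prove that no extension beyond linear order can commute with the conformal group acting on the contracted theory.

## 1. Introduction

A perturbation of ${\cal N}=4$ SYM is specified by functions of four coordinates, while its dual [2] is a non-linear field configuration in ten dimensions. One would like a formula that takes the first to the second.

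Berkooz [1] proposed an intermediate description on the "$\lambda-x$ space", whose coordinates are the position $x$ along the branes and six scalar eigenvalues $\lambda$. There a perturbation ${\rm Tr}\,F_+^2P(\lambda)$ or ${\rm Tr}\,FP(\lambda)$ shifts a field whose equation contains no $x$ derivatives. A non-local transformation, which intertwines the conformal group, takes this field to $AdS_5\times S^5$. The construction was linear, and its extension to strong fields was left open. Related limits of supergravity are now studied as non-Lorentzian geometries [3].

Much is known at low orders. The spectrum is given in [4]. Cubic couplings were computed in [5], and recently for all scalar towers in [6]. The ten-dimensional dilaton is known at second order for constant masses and superpotentials [7,8]. The D-instanton ansatz gives exact solutions that depend on all ten coordinates [9,10], but their equation is linear. We know of no earlier exact solution with interacting, position-dependent sources at arbitrary Kaluza-Klein levels.

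We obtain three results.

1. The transformation extends exactly to the chiral sector, equation (4.9). Its kernel is rational for all five 2-form towers. For the two lightest towers all levels sum to the single term (4.6).
2. The extension intertwines the conformal group up to a local shift of the dilaton sources, equation (5.2). For the two lightest towers the shift is given in closed form by (5.4).
3. The contracted theory cannot account for this shift. No map from its solutions to IIB solutions extends the linear transformation and commutes with translations and dilatations.

Several ingredients are borrowed. The sector closes because of the $U(1)$ symmetry of IIB supergravity [11,12]. Conformal flatness of $AdS_5\times S^5$ was used in this way for D-instantons [10]. Combining a position and a null polarization into a ten-dimensional point comes from the hidden symmetry of [13], developed in [14]. Solving a differential equation in place of an exchange integral is the method of [15]. It is also known that resonant sources acquire beta functions [16].

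Section 2 reduces the IIB equations, and section 3 sets up the linear transformation. Section 4 constructs the non-linear one. Section 5 computes its anomaly, section 6 proves the obstruction, and section 7 discusses what remains open.

We write bulk points as $X=(y,w)\in\mathbb R^4\times\mathbb R^6$, with
$$ds^2=\frac{dy^2+dw^2}{z^2},\qquad z=|w|,\qquad \hat w=w/z. \tag{1.1}$$
Boundary points are denoted by $x$, and
$$D_x=(y-x)^2+w^2,\qquad I_x(X)=(X-x)/D_x .$$
The inversion $I_x$ is an isometry. It reverses the orientation of $AdS_5$ and acts trivially on $S^5$. The flat Laplacian and the flat complex bilinear product of forms are $\partial^2$ and $\langle\,,\rangle$. The curved ones are $\Box$ and $\langle\,,\rangle_g$. Vectors are identified with 1-forms by the flat metric, and $R_\xi=1-2\,\xi\wedge\iota_\xi/\xi^2$ is the reflection along $\xi$.

## 2. The chiral sector

### 2.1 The equations of motion

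In Einstein frame and Euclidean signature, with $F_3=dC_2-\chi H$, $H=dB$ and $\kappa=\pm i$, the scalars and 3-forms of IIB supergravity [11] obey
$$\begin{aligned}
\Box\phi&=e^{2\phi}(\partial\chi)^2-\tfrac12e^{-\phi}\langle H,H\rangle_g+\tfrac12e^{\phi}\langle F_3,F_3\rangle_g,\\
\nabla\!\cdot(e^{2\phi}\nabla\chi)&=-e^\phi\langle H,F_3\rangle_g,\\
d*(e^\phi F_3)&=\kappa F_5\wedge H,\\
d*(e^{-\phi}H)&=e^\phi d\chi\wedge *F_3-\kappa F_5\wedge F_3 .
\end{aligned}\tag{2.1}$$
They enter the 5-form equation through $H\wedge F_3$. They enter Einstein's equation through the tensors
$$\partial_M\phi\,\partial_N\phi+e^{2\phi}\partial_M\chi\,\partial_N\chi,\qquad e^{-\phi}H_{MPQ}H_N{}^{PQ}+e^\phi F_{MPQ}F_N{}^{PQ}.$$

The chiral sector is defined by
$$e^\phi=V,\qquad \chi=i(V^{-1}-1),\qquad C_2=-iB . \tag{2.2}$$
Like the D-instanton, these configurations are complex, with $\bar\tau=\chi-ie^{-\phi}$ constant. Since $F_3=-iH/V$, the form $H\wedge F_3$ and both tensors vanish. The metric (1.1) and its 5-form are therefore uncorrected.

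The last two equations in (2.1) both become $d*H=i\kappa F_5\wedge H$, and the first two also coincide. With a suitable choice of the two orientations, the full bosonic equations reduce to
$$d*H=4H\wedge({\rm vol}_{S}-i\,{\rm vol}_{AdS}),\tag{2.3}$$
$$\Box V=-\langle H,H\rangle_g .\tag{2.4}$$
No field has been assumed small. At a zero of $V$ the field $\tau=2i/V-i$ has a pole, which is a regular point of the complexified scalar coset.

### 2.2 The flat form of the dilaton equation

The metric (1.1) has zero scalar curvature, so $\Box(z^4\Psi)=z^6\partial^2\Psi$. Also $\langle H,H\rangle_g=z^6\langle H,H\rangle$. With $V=1+z^4\Psi$, equation (2.4) becomes
$$\partial^2\Psi=-\langle H,H\rangle . \tag{2.5}$$
This equation is covariant under all conformal maps of $\mathbb R^{10}$, with $H$ a 3-form and $\Psi$ of weight 4. Wherever $\Psi$ is smooth across $w=0$, every harmonic of $V-1$ is normalizable.

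## 3. The linear transformation

### 3.1 The contraction

Once the Planck constant is absorbed into the form fields, the scaling of [1] assigns $\epsilon^{-1/2}$ to each lower index along the brane. This is a stretching of $x$, so the limit $\epsilon\to0$ deletes all $x$ derivatives. A solution of the contracted equations is thus a $y$-independent IIB solution whose parameters are arbitrary functions of $x$.

We work around the scale invariant background, with harmonic function $|\lambda|^{-4}$. This is (1.1) with $\lambda=w/z^2$. For example, when $B$ is self-dual along the brane, the contracted equations are
$$\partial_\lambda^2B=0,\qquad \partial_\lambda^2V=-|\lambda|^{-4}\sum_{\alpha=1}^6\langle\partial_{\lambda^\alpha} B,\partial_{\lambda^\alpha} B\rangle . \tag{3.1}$$

### 3.2 The axion-dilaton pair

Let $\alpha(x,\lambda)=\sum_\ell\alpha_\ell$, where $\alpha_\ell$ is a harmonic polynomial of degree $\ell$ in $\lambda$. It is the source for the operators ${\rm Tr}\,F_+^2P(\lambda)$. Its transform is
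$${\cal P}\alpha=\sum_\ell\frac{(\ell+2)(\ell+3)}{\pi^2}\int d^4x\,\frac{z^4}{D_x^4}\,\alpha_\ell\Big(x,\frac{w}{D_x}\Big). \tag{3.2}$$
This is the sum of the standard propagators [2]. It is of the type proposed in [1], with the kernel supported on a horosphere as in integral geometry [17]. An $x$-independent $\alpha$ is mapped to itself.

For harmonic $P$ of degree $\ell$ one has $P(-\partial_w)D_x^{-4}=2^\ell\frac{(\ell+3)!}{6}P(w)D_x^{-4-\ell}$. Hence
$${\cal P}\alpha=z^4\int d^4x\,\hat\alpha(x,-\partial_w)D_x^{-4},\qquad \hat\alpha_\ell=\frac{6\,\alpha_\ell}{\pi^22^\ell(\ell+1)!}. \tag{3.3}$$
The right side makes sense for any polynomial $\hat\alpha$, and it annihilates multiples of $\lambda^2+\partial_x^2$. Any polynomial can therefore be reduced to a harmonic one by the rule $\lambda^2\to-\partial_x^2$.

### 3.3 The 2-form fields

Equation (2.3) has five Kaluza-Klein towers [4], which can be written uniformly. Take a null vector $a\in\mathbb C^6$ and a constant 2-form $\Omega$ with $\iota_a\Omega=0$. Set $T=a\wedge\Omega$ and
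$$J=z^{2n}(a\cdot w)^{k-1}\iota_wT,\qquad \Delta=k+2+2n . \tag{3.4}$$
We call these forms, and their linear combinations, seeds. They are polynomial, independent of $y$, and homogeneous of degree $\Delta$. The five towers are:

| type | polarization | $n$ | operator (schematic) |
|---|---|---|---|
| tensor | $\Omega=C$, self-dual on $\mathbb R^4$ | 0 | ${\rm Tr}\,F_+\lambda^k$ |
| scalar | $T$ on $\mathbb R^6$, $*_6T=-iT$ | 0 | ${\rm Tr}\,\psi\psi\lambda^{k-1}$ |
| vector | $\Omega\in\mathbb C^4\otimes\mathbb C^6$ | 1 | ${\rm Tr}\,F_+\psi\bar\psi\lambda^{k-1}$ |
| tensor | $\Omega=C$, anti-self-dual | 2 | ${\rm Tr}\,F_+^2F_-\lambda^k$ |
| scalar | $T$ on $\mathbb R^6$, $*_6T=+iT$ | 2 | ${\rm Tr}\,F_+^2\bar\psi\bar\psi\lambda^{k-1}$ |

Here $k\ge1$, except that the fourth row also allows $k=0$, with $J=z^4C$.

The form $B=I_x^*J$ solves (2.3). To check this, orient the two factors by $dz\wedge d^4y$ and $\iota_wd^6w$, and separate variables.

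* Let $B=Yb$, with $Y$ a scalar harmonic of degree $k$ and $*db=mb$ on $AdS_5$. Then (2.3) gives $m^2-k(k+4)=4m$, so $m=-k$ or $m=k+4$. The tensor seeds are $z^sYC$ with $s=k$ or $k+4$. They obey $*d(z^sC)=sz^s*_4C$, and $I_x$ reverses the sign of $m$.
* Let $B=fY$, with $Y$ a 2-form on $S^5$ and $*dY=i\nu Y$. Then $\nabla^2f=\nu(\nu-4)f$. The scalar seeds are $z^\Delta Y$, with $\nu=k+2$ and $\nu=-(k+2)$ respectively.
* Let $B=A\wedge Y$, with $Y$ a co-closed 1-form harmonic. Then $A$ obeys the Proca equation with mass squared $(k+1)(k+3)$. The vector seeds have $A=z^{k+3}\varepsilon\cdot dy$.

A source is a function $J(x)$ with values in the seeds of finitely many levels. Its transform is
$$H=\int d^4x\;I_x^*\,dJ(x). \tag{3.5}$$
The corresponding field on the $\lambda-x$ space is obtained by freezing the argument of $J$ in this integral. Averaging over directions gives
$$\int d^4x\,I_x^*(z^sC)=\frac{\pi^2z^{-s}C}{(s+1)(s+2)},\qquad \int d^4x\,I_x^*z^\Delta=\frac{\pi^2z^{4-\Delta}}{(\Delta-1)(\Delta-2)} . \tag{3.6}$$
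The first row of the table thus gives $B\propto(a\cdot\lambda)^kC(x)$, the field considered in [1].

Adding $1+\alpha$ to a fixed particular solution for $V$, we see that the pair $(J,\alpha)$ labels a solution of the contracted equations. We now assign to it a solution of the full ones.

## 4. The non-linear transformation

### 4.1 The kernel

Let $x_{12}=x_1-x_2\neq0$ and $D_i=D_{x_i}$. *For any two seeds, the equation*
$$\partial^2K=-\langle I_{x_1}^*dJ_1,\,I_{x_2}^*dJ_2\rangle \tag{4.1}$$
*has a bilinear, symmetric and conformally covariant solution of the form*
$$K=\frac{\text{polynomial in }X,x_1,x_2}{(x_{12}^2D_1D_2)^M},\qquad K=O(|X|^{-8})\ \text{ at infinity}. \tag{4.2}$$

To construct it, we move the two points to $\infty$ and $0$ by using the coordinate $X'=I_{x_1}X-I_{x_1}x_2$. Then
$$X'^2=\frac{D_2}{D_1x_{12}^2},\qquad I_{x_2}X=I_{x_2}x_1+\frac{R_{x_{12}}\,I_0X'}{x_{12}^2}. \tag{4.3}$$
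The second relation holds because both sides are Möbius maps with the same pole and the same first-order behavior at $X'=\infty$.

Dropping the prime on $X'$, the source becomes
$$S=\langle dJ_1,I_0^*dJ_2'\rangle,\qquad J_2'=(x_{12}^2)^{-\Delta_2}R_{x_{12}}^*J_2 .$$
This is a polynomial divided by a power of $X^2$. It is homogeneous of degree $p-2$, where $p=\Delta_1-\Delta_2-4$. It is therefore a finite sum $\sum_LS_L$ of terms proportional to $S^9$ harmonics of degree $L$, and a solution is
$$K_0=-\sum_L\frac{X^2S_L}{(p-L)(p+L+8)} . \tag{4.4}$$
We show in the next subsection that $S_L=0$ whenever the denominator vanishes. Such terms are omitted.

The prescription (4.4) commutes with $O(4)\times SO(6)$ and with dilatations. It also commutes with the inversion that exchanges the two points, which sends $p\to-8-p$. These maps exhaust the freedom in the choice of frame, so $K=D_1^{-4}K_0(X')$ is covariant and symmetric. The form (4.2) follows from (4.3), since $X=\infty$ is mapped to a regular point of $K_0$.

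### 4.2 Absence of resonances

By symmetry it is enough to consider $L=\Delta_1-\Delta_2-4$, that is
$$L=k_1-k_2+2(n_1-n_2)-4 .$$
A harmonic polynomial of degree $L$ on $\mathbb R^{10}$ contains only $S^5$ harmonics with $\ell\le L$. The part with $\ell=L$ is independent of $y$.

On the other hand, $S_L$ depends $SO(6)$-covariantly on the seeds. The largest eigenvalue of a rotation generator on the seeds of level $k$ is $k$, so $\ell\ge k_1-k_2$. The only remaining case is
$$n_1=2,\qquad n_2=0,\qquad \ell=L=k_1-k_2 .$$
Here $S_L$ is $SO(4)$ invariant, so the seeds are both tensors or both scalars. This is an extremal coupling. Such couplings are expected to vanish [18], and we verify this directly.

We must show that $\int_{S^9}PS=0$ for every harmonic $P(w)$ of degree $\ell$. On the unit sphere $I_0^*$ acts as the symmetric operator $R_X$, so the integrand equals $P\langle I_0^*dJ_1,dJ_2'\rangle$. This function is homogeneous of degree $-10$. Its integral over $S^9$ therefore equals its integral over the cylinder $z=1$.

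On the cylinder only $I_0^*dJ_1$ depends on $y$, and its integral is given by (3.6). For two tensors the result is proportional to
$$\int_{S^5}P\,\big[\nabla Y_1\cdot\nabla Y_2-(k_1+4)k_2Y_1Y_2\big].$$
This vanishes, because integration by parts replaces $\nabla Y_1\cdot\nabla Y_2$ by $Y_1Y_2$ times
$$\tfrac12\big[k_1(k_1+4)+k_2(k_2+4)-\ell(\ell+4)\big]=(k_1+4)k_2 .$$
For two scalars the result is proportional to
$$\int_{S^5}P\,\big[\langle dY_1,dY_2\rangle-(k_1+2)(k_2+2)\langle Y_1,Y_2\rangle\big].$$
The bracket vanishes pointwise, because $*dY_i=i\nu_iY_i$ and $\nu_1\nu_2=-(k_1+2)(k_2+2)$. This completes the proof of (4.2).

### 4.3 Summing over Kaluza-Klein levels

Consider the two towers with $n=0$. We normalize their seeds by $dJ=(a\cdot w)^{k-1}T$, and collect all levels in
$$(1-2a\cdot w)^{-4}T=\sum_{k\geq1}\binom{k+2}{3}(2a\cdot w)^{k-1}T .$$
Such expressions are formal power series in the scale of $a$, at fixed $T$.

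Introduce the complex ten-dimensional points $X_i=(x_i,a_i)$, and set
$$\xi_i=X-X_i,\qquad {\cal D}_i=\xi_i^2=D_i-2a_i\cdot w,\qquad a_{12}=a_1\cdot a_2,$$
$$Z=X_1-X_2,\qquad Z^2=x_{12}^2-2a_{12}.$$
Since $a\wedge T=0=\iota_aT$, we have $a\wedge\iota_XT=(a\cdot w)T$. It follows that $\xi^2R_\xi T$ is unchanged under $\xi\to\xi-a$. Hence
$${\cal H}_i\equiv I_{x_i}^*\big[(1-2a_i\cdot w)^{-4}T_i\big]={\cal D}_i^{-3}R_{\xi_i}T_i=I_{X_i}^*T_i . \tag{4.5}$$
The whole tower is the inversion of a constant 3-form about a complex point.

*The kernel for all pairs of levels is*
$$\boxed{\ {\cal K}=\frac{{\cal D}_1{\cal D}_2}{36\,Z^2}\,\langle{\cal H}_1,{\cal H}_2\rangle\ } \tag{4.6}$$

The derivation starts from the identity
$$2\langle\iota_ZT_1,\iota_ZT_2\rangle=Z^2\langle T_1,T_2\rangle,\qquad\text{that is,}\qquad\langle T_1,R_ZT_2\rangle=0 . \tag{4.7}$$
There are three cases.

* For two tensors, $\iota_ZT_1=-a_{12}C_1-a_1\wedge\iota_{x_{12}}C_1$ and $\iota_ZT_2=a_{12}C_2-a_2\wedge\iota_{x_{12}}C_2$. Self-duality gives $\langle\iota_xC_1,\iota_xC_2\rangle=\frac12x^2\langle C_1,C_2\rangle$. Both sides of (4.7) then equal $a_{12}Z^2\langle C_1,C_2\rangle$.
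* For two scalars, duality gives $\langle T_1,T_2\rangle=0$ and makes $\langle\iota_bT_1,\iota_cT_2\rangle$ symmetric in $b,c$. The left side is then $-2\langle\iota_{a_1}T_1,\iota_{a_2}T_2\rangle=0$.
* For a tensor and a scalar, both sides vanish by counting legs along $\mathbb R^4$.

Now apply (4.3) with $X_i$ in place of $x_i$. This is not an isometry, but it is a symmetry of (2.5). Covariance is an algebraic identity, so it holds for complex points.

In the new frame ${\cal H}_1=T_1$ and ${\cal H}_2=I_0^*T_2'$, with $T_2'\propto R_ZT_2$. By (4.7) the source is
$$S=-2Q/|X|^8,\qquad Q=\langle\iota_XT_1,\iota_XT_2'\rangle,\qquad \partial^2Q=6\langle T_1,T_2'\rangle=0 .$$
For a harmonic quadratic $Q$ one has $\partial^2(Q/|X|^6)=-36\,Q/|X|^8$. So $X^2S/36$ solves the equation, and transforming back gives (4.6).

Expanding (4.6), we find the kernel for levels $k_1,k_2$:
$$K=\frac{D_1D_2}{36\,x_{12}^2}\langle I_{x_1}^*T_1,I_{x_2}^*T_2\rangle\!\!\sum_{j=0}^{\min(k_1,k_2)-1}\!\frac{\binom{k_1+1-j}{2}\binom{k_2+1-j}{2}}{\binom{k_1+2}{3}\binom{k_2+2}{3}}\Big(\frac{a_{12}}{2x_{12}^2}\Big)^{j}\prod_{i=1}^2\Big(\frac{a_i\cdot w}{D_i}\Big)^{k_i-1-j}. \tag{4.8}$$
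In the frame of section 4.1 this function is homogeneous of degree $p$ and contains only $S^5$ harmonics with $\ell\ge|k_1-k_2|-2$. It has no component of the resonant degree $|k_1-k_2|-4$, so it coincides with (4.4).

### 4.4 Arbitrary sources

*Let $J(x)$ and $\alpha(x,\lambda)$ be smooth and compactly supported in $x$, with finitely many levels in any of the towers. Then (3.5) together with*
$$\boxed{\ V=1+{\cal P}\alpha+z^4\,\underset{s=0}{\rm FP}\int d^4x_1d^4x_2\,(\mu^2x_{12}^2)^s\,K\big(X;J(x_1),J(x_2)\big)\ } \tag{4.9}$$
*solves the full IIB equations, for sources of any size.* Here FP is the constant term of the Laurent series in $s$, and $\mu$ is an arbitrary scale.

For $w\ne0$ the integrand is $(x_{12}^2)^{s-M}$ times a test function that depends smoothly on $X$. The integral is therefore meromorphic in $s$, with at most a simple pole at $s=0$ [19].

Applying $\partial^2$ replaces $K$ by the right side of (4.1), which is smooth at $x_1=x_2$. The resulting integral is regular at $s=0$ and equals $-\langle H,H\rangle$ there. This proves (2.5). It also shows that the residue is a harmonic function.

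The transformation is local on the boundary. By (4.2), $(V-1)/z^4$ is smooth across $w=0$ outside the support of the sources.

As an example, take a position-dependent fermion mass, $dJ=m(x)T$, in the scalar tower with $k=1$. Direct expansion gives
$$\langle I_{x_1}^*T,I_{x_2}^*T\rangle=-\frac{2x_{12}^2\langle\iota_wT,\iota_wT\rangle}{(D_1D_2)^4}.$$
The double integral then factorizes:
$$B=\tfrac13h\,\iota_wT,\qquad V=1-\tfrac1{18}z^4h^2\langle\iota_wT,\iota_wT\rangle,\qquad h=\int d^4x\,\frac{m(x)}{D_x^3}.$$
For constant $m$, $V-1$ is $z^2$ times an $\ell=2$ harmonic. This is the form of the second-order dilaton of [7,8].

## 5. Conformal symmetry

### 5.1 The anomaly

The only non-covariant ingredient in (4.9) is the regulator. Its effect is governed by the residue, which has the form
$$z^4\,\underset{s=0}{\rm Res}\int d^4x_1d^4x_2\,(x_{12}^2)^sK\big(X;J_1(x_1),J_2(x_2)\big)={\cal P}\beta(J_1,J_2), \tag{5.1}$$
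where $\beta$ is a symmetric bilinear differential operator.

To see this, fix $x_2$. The residue of the $x_1$ integral involves finitely many derivatives at $x_1=x_2$. It is a harmonic function of $X$ that decays at infinity and has a pole of finite order at $x_2$. It is therefore a polynomial in $\partial_X$ acting on $D_2^{-4}$. Integrating by parts in $x_2$ brings it to the form (3.3).

Let $g$ be a conformal map that is regular on the relevant supports, with $|gx_1-gx_2|^2=e^{\omega(x_1)+\omega(x_2)}x_{12}^2$. Let it act on $(J,\alpha)$ so that the linear transformations are covariant. Changing variables in (4.9) inserts the factor $e^{s(\omega(x_1)+\omega(x_2))}$. Since the pole is simple, we obtain the exact law
$$g^*V[J,\alpha]=V\big[\,g^*J,\ g^*\alpha+2\beta(\omega\,g^*J,\,g^*J)\,\big]. \tag{5.2}$$
In particular $\mu\,\partial_\mu V=2{\cal P}\beta(J,J)$. Thus $\beta$ is, up to normalization, the beta function of the couplings of ${\rm Tr}\,F_+^2P(\lambda)$. It receives no higher-order corrections in this sector.

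### 5.2 The anomaly in closed form

Take two sources $dJ_i=f_i(x)(1-2a_i\cdot w)^{-4}T_i$ in the towers with $n=0$, and write $r=x_{12}$. Expanding $1/Z^2$ in $a_{12}$ and taking residues term by term gives
$$\underset{s=0}{\rm Res}\,\frac{(r^2)^s}{r^2-2a_{12}}=\pi^2\sum_{m\ge0}\frac{(2a_{12})^{m+1}}{4^m\,m!\,(m+1)!}\,(\partial_r^2)^m\delta^4(r)\equiv\delta(Z^2). \tag{5.3}$$
The middle expression is the Taylor series of the ordinary distribution $\delta(r^2-2a_{12})$, and it is annihilated by $Z^2$. The anomaly is therefore supported on the ten-dimensional light cone.

Set $\bar t=1-t$, and
$$Z=(r,\,a_1-a_2),\qquad \Pi=(\partial_x,-\lambda),\qquad {\cal L}_v=Z\wedge\iota_v-v\wedge\iota_Z .$$
*In the normalization of (3.3),*
$$\boxed{\begin{aligned}\hat\beta=\frac16\int_0^1\!dt\,t\bar t\,e^{(ta_1+\bar ta_2)\cdot\lambda}\!\int\! d^4r\,\delta(Z^2)\,&\Big\langle T_1,\Big(1+\tfrac14{\cal L}_\Pi+\tfrac18t\bar t\,{\cal L}_\Pi^2\Big)T_2\Big\rangle\\&\times f_1(x+\bar tr)\,f_2(x-tr).\end{aligned}} \tag{5.4}$$
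Each order in $a_1$ and $a_2$ is a differential operator of finite order. Together these give the beta function for all levels and any number of derivatives.

To derive (5.4), we use (4.6) in (5.1). We must then evaluate $\frac1{36}\langle T_1,R_{\xi_1}R_{\xi_2}T_2\rangle/({\cal D}_1{\cal D}_2)^2$ at $Z^2=0$. The product of two reflections is a rotation in their plane, and on forms it is
$${\cal D}_1{\cal D}_2R_{\xi_1}R_{\xi_2}={\cal D}_1{\cal D}_2-({\cal D}_1+{\cal D}_2-Z^2){\cal L}_\xi+2{\cal L}_\xi^2 .$$
Here $\xi$ may be any point on the line through $\xi_1$ and $\xi_2$.

We choose $\xi=X-X_t$ with $X_t=tX_1+\bar tX_2$. On the light cone $t{\cal D}_1+\bar t{\cal D}_2=\xi^2$, so Feynman parameters give
$$\frac{R_{\xi_1}R_{\xi_2}}{({\cal D}_1{\cal D}_2)^2}=\int_0^1dt\left[\frac{6t\bar t}{|\xi|^8}-\frac{12t\bar t\,{\cal L}_\xi}{|\xi|^{10}}+\frac{60t^2\bar t^2{\cal L}_\xi^2}{|\xi|^{12}}\right].$$

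The trace of the quadratic form $\langle T_1,{\cal L}_\xi^2T_2\rangle$ in $\xi$ is a combination of $Z^2\langle T_1,T_2\rangle$ and $\langle\iota_ZT_1,\iota_ZT_2\rangle$. Both vanish on the cone, by (4.7). Between $T_1$ and $T_2$ we may therefore replace $\xi_M/|\xi|^{10}$ by $-\frac18\partial_M|\xi|^{-8}$, and $\xi_M\xi_N/|\xi|^{12}$ by $\frac1{80}\partial_M\partial_N|\xi|^{-8}$. The integral becomes
$$6\int_0^1dt\,t\bar t\,\Big(1+\tfrac14{\cal L}_\partial+\tfrac18t\bar t\,{\cal L}_\partial^2\Big)|X-X_t|^{-8}.$$

Finally, change variables to $r$ and $x=tx_1+\bar tx_2$, so that $|X-X_t|^{-8}=e^{-(ta_1+\bar ta_2)\cdot\partial_w}D_x^{-4}$. Integrating the $y$ derivatives by parts and comparing with (3.3) gives (5.4).

## 6. An obstruction to intertwining

### 6.1 The statement

The contracted equation (3.1) has logarithmic solutions of its own. One might hope that these reproduce the anomaly, so that some other non-linear transformation is exactly covariant. This is impossible.

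Fix $k\ge3$, null vectors with $a_{12}\ne0$, and the self-dual forms
$$C_1=dx^1dx^3-dx^2dx^4,\qquad C_2=dx^1dx^4+dx^2dx^3 .$$
Consider the four-parameter family
$$B=f_1(a_1\cdot\lambda)^kC_1+f_2(a_2\cdot\lambda)^kC_2,\qquad V=1, \tag{6.1}$$
where $f_1$ is an affine function of the coordinate $x^3$, and $f_2$ is an affine function of $x^4$. Since $a_i^2=0$ and $\langle C_1,C_2\rangle=0$, every member solves (3.1) exactly. The family is preserved by translations and dilatations.

For $k\geq4$ these sources are smooth on all of $S^4$. Indeed, inversion takes $C(x)$ to $|x|^{2k-4}R_xC(x/x^2)$, which is then a polynomial.

*There is no twice differentiable map from the family (6.1) to solutions of IIB supergravity with all of the following properties:*

1. *It sends $B=0$ to $AdS_5\times S^5$.*
2. *Its linear term is (3.5), with any non-zero normalization.*
3. *It commutes with translations and dilatations.*

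We do not assume that the map is local, or that its image lies in the chiral sector.

### 6.2 The proof

Let $Y_i=(a_i\cdot\hat w)^k$. Up to normalization, the linear transform of (6.1) is $\sum_iY_ib_i$, with
$$b_i=z^{-k}\Big[f_iC_i+\frac zk\,dz\wedge*_4(df_i\wedge C_i)\Big]. \tag{6.2}$$
Translation and scale covariance fix $b_i$ up to a homogeneous $y$-independent term. The equation $*db_i=-kb_i$ determines that term.

Let $H_i=d(Y_ib_i)$ and $W=\langle df_1\wedge C_1,df_2\wedge C_2\rangle$. Then
$$\langle H_1,H_2\rangle_g=(k^2Y_1Y_2+\nabla Y_1\cdot\nabla Y_2)\langle b_1,b_2\rangle_g=a_{12}W\,z^{6-2k}\big[(a_1\cdot\hat w)(a_2\cdot\hat w)\big]^{k-1}. \tag{6.3}$$
For $f_1=x^3$ and $f_2=x^4$ one finds $W=1$.

Suppose the map exists, and let $2\Phi(f_1,f_2)$ be the term in $\phi$ that is bilinear in $f_1$ and $f_2$. The scalars are unperturbed at first order, so (2.1) gives
$$\Box\Phi=-\langle H_1,H_2\rangle_g ,$$
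whatever the other fields are at second order. For the same reason $\Phi$ is gauge invariant, so allowing covariance only up to gauge transformations does not help.

Translation covariance gives
$$\partial_{y^\mu}\Phi(f_1,f_2)=\Phi(\partial_\mu f_1,f_2)+\Phi(f_1,\partial_\mu f_2).$$
Thus $\Phi(x^3,x^4)$ is at most linear in each $y^\mu$, and $\partial_y^2\Phi=0$. Scale covariance makes it homogeneous of degree $-\ell$, where $\ell=2k-6$. At $y=0$ it therefore equals $z^{-\ell}E(\hat w)$, with
$$\big[\nabla_{S^5}^2+\ell(\ell+4)\big]E=-a_{12}\big[(a_1\cdot\hat w)(a_2\cdot\hat w)\big]^{k-1}. \tag{6.4}$$

The left side has no harmonic of degree $\ell$. The right side has one, because
$$(\partial_w^2)^2\big[(a_1\cdot w)(a_2\cdot w)\big]^{k-1}=4a_{12}^2(k-1)^2(k-2)^2\big[(a_1\cdot w)(a_2\cdot w)\big]^{k-3}$$
is a polynomial of degree $\ell$ that is not divisible by $w^2$. This contradiction proves the statement.

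### 6.3 Two checks of the anomaly

By (5.2), the term of $V$ bilinear in two homogeneous sources contains $2\beta(J_1,J_2)\log z^2$. This allows two checks of (5.4) that do not use the kernel. By (3.6), the field $f(a\cdot\lambda)^kC$ corresponds to the source $12f/(2^k\pi^2)$ in (5.4).

First take constant sources with $k_1=k_2=2$. Averaging $\langle H_1,H_2\rangle_g$ over $S^5$ gives $\frac23a_{12}^2\langle C_1,C_2\rangle$. Since $\Box\log z^2=-8$, we find
$$\beta=\tfrac1{12}a_{12}^2\langle C_1,C_2\rangle .$$
The leading term of (5.4) gives the same value. This term has no derivatives, and the contracted equation reproduces it.

Next take (6.1) with $k=3$. The average of (6.3) is $a_{12}^3W/24$, so
$$\beta=\tfrac1{192}a_{12}^3W .$$
In (5.4) only the term linear in ${\cal L}_\Pi$ contributes at this order. It gives $\hat\beta=a_{12}^3W/(32\pi^2)$, which is the same value by (3.3). This term has two derivatives, and the contracted equation misses it.

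## 7. Discussion

We have extended the transformation of [1] to strong fields in a sector that contains the chiral halves of both operator families treated there, together with four more towers. The extension is exact and local on the boundary. It intertwines the conformal group once the action on the sources is deformed as in (5.2). Section 6 shows that some such change is unavoidable, so the contracted theory cannot be covariantly mapped to IIB supergravity beyond linear order by any extension of the linear transformation. This does not affect conformal invariance of correlators at separated points.

The results have definite limits. They concern classical two-derivative supergravity, and the solutions are complex, because sources of only one chirality are turned on. We have not derived the gas of branes from the gauge theory. For the three heavier towers the kernel is given by the finite formula (4.4), but we have not summed it over levels. The obstruction applies to the contraction of [1] around the scale invariant background, and says nothing about limits that retain $x$ derivatives.

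With sources of both chiralities the metric responds and the expansion need not terminate. A natural next step is to treat the opposite chirality as a linear perturbation of (4.9). It would also be interesting to see whether the integral over null segments in (5.4) can be derived from the interaction between pairs of branes.
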